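\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Sharp error estimates for fractal homogenization]{Sharp error estimates for fractal homogenization of multiscale interface problems}
\author{Claude}
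\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic problems with weighted jump conditions on an infinite hierarchy of interfaces $\Gamma_k$, and the error caused by resolving only the first $K$ of them. A rate of convergence was previously known for networks of shape-regular hyper-cuboids. We prove error estimates for Lipschitz cells and general non-decreasing weights $w_k$. For networks of fractal dimension $D\in(d-1,d]$, under a summability condition on the weights, we determine the exact order: the worst-case squared energy error and the worst-case $L^2$ error are bounded from above and below by multiples of $\sum_{k>K}|\Gamma_k|/w_k$. For the Cantor network this improves the known bound by the factor $(3/4)^K$. We also prove exponential convergence for self-similar networks on which the known bound is infinite, and we show that convergence can be arbitrarily slow on general networks.
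\end{abstract}
\maketitle

\section{Introduction}

Grain boundaries and faults are often modelled as imperfect interfaces: a solution of $-\Delta u=f$ may jump across them, and the normal flux is proportional to the jump. Periodic and stationary random arrangements of such interfaces are accessible to classical homogenization, see, e.g., \cite{DM,Hummel}. Fractured rock has a different structure. Its grains occur on all scales, and the number of grains larger than $r$ grows like $r^{-D}$ with a fractal dimension $D$, cf.~\cite{Turcotte}.

For such media, Heida, Kornhuber, and Podlesny \cite{HKP} introduced fractal homogenization. Given interfaces $\Gamma_1,\Gamma_2,\dots$ in a domain $Q\subset\R^d$, they consider the minimizer $u$ of
\[
\frac12\int_Q|\nabla v|^2+\frac12\sum_{k=1}^\infty w_k\int_{\Gamma_k}A\jump v^2-\int_Qfv
\]
with zero boundary values, and the minimizer $u_K$ among functions that jump only across $\Gamma_1,\dots,\Gamma_K$. Their weights are
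\begin{equation}\label{eq:HKPweights}
w_k=(1+\fc)^kC_k,
\end{equation}
where $\fc>0$ and almost every line meets $\Gamma_k$ at most $C_k$ times. Their main error estimate \cite[Theorem~4.2]{HKP} reads
\begin{equation}\label{eq:HKP}
\|u-u_K\|^2\le C\Big(\sup_{k>K}C_k^{-1}d_k^{-1}\Big)(1+\fc)^{-K}\|f\|_{L^2(Q)}^2 .
\end{equation}
Here $\|\cdot\|$ is the energy norm and $d_k$ is the largest diameter of a level-$k$ cell that is divided later on. All cells are required to be shape-regular, axis-parallel hyper-cuboids with matching faces.

Kornhuber, Podlesny, and Yserentant \cite{KPY} subsequently developed multiscale discretizations and iterative solvers for self-similar networks with star-shaped cells. For the rate of $u_K\to u$ they refer to \cite{HKP}. The related limit of vanishing interface resistance for a fixed set of perfectly conducting inclusions was analyzed by Fukushima, Ji, and Kang \cite{FJK}. To our knowledge, \eqref{eq:HKP} has been neither improved nor extended to other cells.

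In this paper, the cells of level $k$ are Lipschitz domains with a local feature size $\delta_k$, subject to a transversality condition at $\partial Q$. They may be curved, non-convex, long and thin, and of very different sizes. The weights form any non-decreasing sequence. If the numbers $\eta_k=(w_k\delta_k)^{-1}$ are summable, we show that the squared error is at most $C\|f\|^2_{L^2(Q)}\sum_{k>K}\eta_k$ (Theorem~\ref{thm:general}). This extends \eqref{eq:HKP} and answers the question about non-exponential weights in \cite[Remark~4.4]{HKP}.

Our main result, Theorem~\ref{thm:main}, gives the exact order. If the network has dimension $D\in(d-1,d]$ and $\sum_k\eta_k^{(D-d+1)/2}<\infty$, then
\begin{equation}\label{eq:main}
\sup_{\|f\|_{L^2(Q)}\le1}\|u-u_K\|^2=\sup_{\|f\|_{L^2(Q)}\le1}\|u-u_K\|_{L^2(Q)}\asymp\sum_{k>K}\frac{|\Gamma_k|}{w_k},
\end{equation}
where $|\Gamma_k|$ is the area of $\Gamma_k$ and $\asymp$ means equality up to factors bounded independently of $K$. In the setting of \cite{HKP}, the summability condition holds whenever the right-hand side of \eqref{eq:HKP} is finite, and \eqref{eq:main} gains a factor $d_K^{d-D}$. For the Cantor network of \cite{HKP}, the exact order is $(3/4)^K(1+\fc)^{-K}$.

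Without summability, \eqref{eq:main} can fail, already for constant $\eta_k$ (Example~\ref{ex:threshold}). In this regime we do not determine the exact order, but we prove exponential convergence for every $\fc>0$ under the self-similarity condition of \cite{KPY} (Theorem~\ref{thm:selfsim}). Some geometric hypothesis is unavoidable: under the standing assumptions of \cite{HKP} alone there is no rate at all, even if $C_kd_k\ge1$ (Theorem~\ref{thm:norate}).

As in \cite{HKP}, the starting point is a representation of the residual by fluxes through the unresolved interfaces. We estimate these fluxes by the $L^2$ theory of Jerison and Kenig \cite{JK}. A direct induction would lose a constant factor on every level. We avoid this by localizing to balls of radius $\delta_k$, in which only boundedly many levels are present. The exact order then follows because the correction $u_i-u_{i-1}$ is large only within distance $1/w_i$ of the interfaces of levels up to $i$, and this layer contains a small fraction of the finer interfaces.

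Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:flux} contains the flux estimates. The error estimates are proved in Section~\ref{sec:error}, and the counterexamples are given in Section~\ref{sec:counter}.

\section{Multiscale interface problems}\label{sec:setting}

\subsection{Regular interface networks}
Let $Q\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. We write $|\Sigma|$ for the $(d-1)$-dimensional Hausdorff measure of $\Sigma$, and $\|\cdot\|_S$ for the $L^2$ norm on an open set or a surface $S$. Balls are open, and $sB$ is the concentric dilation of the ball $B$ by the factor $s$.

Let $\Gamma_k\subset Q$, $k\in\N$, be non-empty and pairwise disjoint with $|\Gamma_k|<\infty$, and let $\Gamma^{(K)}=\Gamma_1\cup\dots\cup\Gamma_K$. We assume that $Q\setminus\Gamma^{(K)}$ is a finite disjoint union of Lipschitz domains, the cells $G\in\cG^{(K)}$. In particular, $\cG^{(0)}=\{Q\}$. A cell is \emph{invariant} if it meets no $\Gamma_k$, and $d_K$ is the largest diameter of a non-invariant cell in $\cG^{(K)}$. We fix $L\ge1$.

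\begin{defn}\label{def:regular}
A cell $G$ is \emph{$t$-regular} if the following holds for each ball $B$ of radius $t$.
\begin{itemize}
\item[(R1)] In suitable Cartesian coordinates, $G\cap B=\{x\in B\mid x_d>\phi(x')\}$ with an $L$-Lipschitz function $\phi:\R^{d-1}\to\R$.
\item[(R2)] If $G$ is not invariant, then, in possibly different coordinates,
\[
G\cap B=\{x\in B\mid \phi^-(x')<x_d<\phi^+(x')\}
\]
with $L$-Lipschitz functions $\phi^\pm$. Within $B$ and up to surface measure zero, $\partial G\cap Q$ equals $\{\phi^-=x_d<\phi^+\}$ and $\partial G\cap\partial Q$ equals $\{\phi^-<x_d=\phi^+\}$.
\end{itemize}
The network is \emph{regular} with feature sizes $\delta_0\ge\delta_1\ge\dots>0$ if all $G\in\cG^{(k)}$, $k\ge0$, are $\delta_k$-regular.
\end{defn}

Condition (R2) follows from (R1) unless $B$ meets both $\partial G\cap Q$ and $\partial G\cap\partial Q$. It asks that these two parts enclose an angle less than $\pi$, as in the creased domains of Brown \cite{Brown}.

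\begin{example}[Hyper-cuboids]\label{ex:cuboids}
Consider a hyper-cuboid with edge lengths at least $2t$, each of whose open faces lies in $Q$ or in $\partial Q$. A ball of radius $t$ meets at most one of two opposite face planes. Choose the $x_d$-axis along a direction $(\pm1,\dots,\pm1)$ that points inward across the relevant faces in $Q$ and outward across those in $\partial Q$. This gives (R2) with $L=\sqrt{d-1}$, and (R1) is obtained in the same way. Hence the networks of \cite[Theorem~4.2]{HKP} are regular with $\delta_k\asymp d_k$.
\end{example}

Let $\theta=1/(40L)$. For a $t$-regular cell $G$, $x\in\overline G$, and $r\le t$, we set
\[
\Omega_r(G,x)=\{\xi\in G\mid |\xi'-x'|<2\theta r,\ |\xi_d-x_d|<r/2\}
\]
in the coordinates of (R1) for $B(x,t)$. Then
\begin{equation}\label{eq:box}
G\cap B(x,\theta r)\subset\Omega_r(G,x)\subset G\cap B(x,r),
\end{equation}
and $\Omega_r(G,x)$ is star-shaped with respect to the ball $B(x+\frac r4e_d,\theta r)$. The usual Poincar\'e and trace inequalities therefore hold on these sets with uniform constants. By covering,
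\begin{equation}\label{eq:trace}
\|v\|_{\partial G}^2\le C\big(t\|\nabla v\|_G^2+t^{-1}\|v\|_G^2\big),\qquad v\in H^1(G).
\end{equation}

\begin{lem}\label{lem:count}
Let the network be regular. Each $x\in\Gamma_k$ lies on the boundary of two different cells of $\cG^{(k)}$, both contained in the cell of $\cG^{(k-1)}$ that contains $x$. A ball $B$ of radius $r\le\delta_k$ meets at most $C$ cells of $\cG^{(k)}$ and at most $C$ of the interfaces $\Gamma_1,\dots,\Gamma_k$, and $|\Gamma^{(k)}\cap B|\le Cr^{d-1}$, where $C=C(d,L)$.
\end{lem}
\begin{proof}
The union of the cells of $\cG^{(k)}$ is dense in $Q$, so $x\in\partial G$ for one of them. By (R1), $x$ is not an interior point of $\overline G$, so it lies on the boundary of a second one. Both cells meet the cell of $\cG^{(k-1)}$ containing $x$ and are thus contained in it.

Each cell of $\cG^{(k)}$ that meets $B$ contains a ball of radius $\theta r$ inside $2B$. This bounds the number of these cells and, by (R1), the area of $\Gamma^{(k)}\cap B$. By the first assertion, the number of cells meeting $B$ increases strictly from level $i-1$ to level $i$ whenever $\Gamma_i$ meets $B$.
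\end{proof}

Since $Q$ is bounded and there are infinitely many interfaces, the lemma implies $\delta_k\to0$.

\subsection{Level-$K$ and fractal interface problems}
For a cell $G$, let $V_G$ be the space of all $v\in H^1(G)$ whose trace vanishes a.e.\ on $\partial G\cap\partial Q$, extended by zero outside $G$. The spaces
\[
\cH_K=\bigoplus_{G\in\cG^{(K)}}V_G,\qquad K\ge0,
\]
are nested. For polyhedral cells they are the spaces of \cite{HKP}. Gradients are taken cellwise. We fix a measurable unit normal $\nu$ on the interfaces and set $\jump v=v^+-v^-$, where $v^+$ is the trace from the side into which $\nu$ points.

Let $A$ be measurable with $0<\fa\le A\le\fA$, and let
\begin{equation}\label{eq:monotone}
0=w_0<w_1\le w_2\le\cdots .
\end{equation}
As bounded factors can be moved into $A$, it suffices that $w_i\le Cw_k$ for $i\le k$. The form
\[
a(v,\varphi)=\int_Q\nabla v\cdot\nabla\varphi+\sum_{k\ge1}w_k\int_{\Gamma_k}A\jump v\jump\varphi,\qquad \|v\|^2=a(v,v),
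\]
makes each $\cH_K$ a Hilbert space. We denote the completion of $\bigcup_K\cH_K$ by $\cH$. For $f\in L^2(Q)$, the level-$K$ solution $u_K\in\cH_K$ is defined by
\begin{equation}\label{eq:levelK}
a(u_K,\varphi)=\ell(\varphi):=\int_Qf\varphi\qquad\forall\varphi\in\cH_K .
\end{equation}
The increments $z_k=u_k-u_{k-1}$ are $a$-orthogonal to $\cH_{k-1}$. Suppose that the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|v\|_Q\le C\|v\|\qquad\forall v\in\textstyle\bigcup_K\cH_K
\end{equation}
holds, as it does for piecewise affine interfaces with the weights \eqref{eq:HKPweights} by \cite[Theorem~3.6]{HKP}. Then the fractal interface problem $a(u,\cdot)=\ell$ has a unique solution $u\in\cH$, and
\begin{equation}\label{eq:pythagoras}
\|u-u_K\|^2=\sum_{k>K}\|z_k\|^2 .
\end{equation}
The operator $f\mapsto u-u_K$ is symmetric on $L^2(Q)$ with the non-negative quadratic form $\ell(u-u_K)=\|u-u_K\|^2$. This gives the Aubin--Nitsche identity
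\begin{equation}\label{eq:eK}
e_K:=\sup_{\|f\|_Q\le1}\|u-u_K\|^2=\sup_{\|f\|_Q\le1}\|u-u_K\|_Q .
\end{equation}

\section{Flux estimates}\label{sec:flux}

In this section, the positive constants $c$ and $C$ depend only on $d$, $L$, $\fa$, and $\fA$. We set $\kappa=\theta^2/4$.

\subsection{Estimates on a single cell}
We begin with a local Poincar\'e inequality. Related inequalities on star-shaped cells are proved in \cite[Section~4]{KPY}.

\begin{lem}\label{lem:poincare}
Let $P\in\cG^{(j)}$ be non-invariant and $t$-regular, and let $B=B(x,t)$ with $x\in\overline P$. Let $v\in\cH_k$, where either $k=j$, or $k>j$, the network is regular, and $t\le\delta_k$. Then there is a constant $\bar v$, equal to zero if $|\partial P\cap\partial Q\cap\kappa B|>0$, such that
\[
t^{-2}\|v-\bar v\|_{P\cap\kappa B}^2\le C\big(\|\nabla v\|_{P\cap B}^2+t^{-1}\|\jump v\|^2_{\Gamma^{(k)}\cap P\cap B}\big).
\]
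\end{lem}
\begin{proof}
We scale to $t=1$, denote the bracket by $R^2$, and set $\Omega=\Omega_1(P,x)$. The total variation of $v$ in $\Omega$ is at most $CR$; for $k>j$ this uses Lemma~\ref{lem:count}. If $\bar v$ is the mean of $v$ over $\Omega$, the Poincar\'e and trace inequalities in $BV(\Omega)$ give
\begin{equation}\label{eq:BV}
\|v-\bar v\|_{L^1(\Omega)}+\|v-\bar v\|_{L^1(\partial\Omega)}\le CR .
\end{equation}
Let $G\subset P$ be one of the at most $C$ cells of $\cG^{(k)}$ that contain a point $\xi\in\kappa B$. By \eqref{eq:box}, $G\cap\kappa B\subset\Omega_{\theta/2}(G,\xi)\subset\Omega$. The Poincar\'e inequality on $\Omega_{\theta/2}(G,\xi)$ and \eqref{eq:BV} yield $\|v-\bar v\|_{G\cap\kappa B}\le CR$, and we sum over $G$.

If $|\partial P\cap\partial Q\cap\kappa B|>0$, then the graph of $\phi^+$ in (R2) meets $\kappa B$. The set $P\cap\kappa B$ contains a ball of radius $\theta\kappa$. The part of the graph of $\phi^+$ above this ball has area at least $c$ and lies in $4L\kappa B\subset\theta B$. Hence it belongs to $\partial\Omega\cap\partial Q$, where $v=0$. So \eqref{eq:BV} gives $|\bar v|\le CR$, and we may replace $\bar v$ by zero.
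\end{proof}

We need three classical facts. Let $\Omega$ be contained in a unit ball and star-shaped with respect to a ball of radius $\theta$. Let $h\in H^1(\Omega)$ be harmonic with trace in $H^1(\partial\Omega)$. Then $\nabla h$ has nontangential limits a.e.\ on $\partial\Omega$, and its nontangential maximal function satisfies $\|(\nabla h)^*\|_{\partial\Omega}\le C\|h\|_{H^1(\partial\Omega)}$, see \cite{JK,Verchota}. Next, let $\mu$ be a Borel measure on $\Omega$ with $\mu(B(x,r))\le\lambda r^{d-1}$ for all $x$ and $r$. Carleson's lemma \cite[Chapter~II.2]{Stein} bounds $\int|\nabla h|^2d\mu$ by $C\lambda\|(\nabla h)^*\|_{\partial\Omega}^2$. Together with the trace inequality for measures \cite[Section~1.4]{Mazya}, we thus have
\begin{equation}\label{eq:classical}
\int_\Omega|\nabla h|^2\,d\mu\le C\lambda\|h\|_{H^1(\partial\Omega)}^2,\qquad
\int_\Omega|\nabla p|^2\,d\mu\le C\lambda\|p\|^2_{H^2(\R^d)}\quad\forall p\in H^2(\R^d).
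\end{equation}

We say that $v\in V_G$ \emph{has data} $(F,g)\in L^2(G)\times L^2(\partial G\cap Q)$ if
\[
\int_G\nabla v\cdot\nabla\varphi=\int_GF\varphi+\int_{\partial G\cap Q}g\varphi\qquad\forall\varphi\in V_G .
\]
In this case $v\in H^2_{\rm loc}(G)$. The outer normal of $G$ is denoted by $\nu_G$.

\begin{lem}\label{lem:cell}
Let $P$ be a non-invariant $t$-regular cell, and let $v\in V_P$ have data $(F,g)$.
\begin{itemize}
\item[(a)] If $\mu$ is a Borel measure on $P$ with $\mu(B(x,r))\le\lambda r^{d-1}$ for all $x\in\R^d$ and $r\le t$, then
\[
\int_P|\nabla v|^2\,d\mu\le C\lambda\big(\|g\|_{\partial P\cap Q}^2+t\|F\|_P^2+t^{-1}\|\nabla v\|_P^2\big).
\]
\item[(b)] For each cell $G\subset P$, the restriction $v|_G$ has data $(F,g')$, where $g'=g$ on $\partial G\cap\partial P\cap Q$ and $g'=\nabla v\cdot\nu_G$ on $\partial G\cap P$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We scale to $t=1$. Let $B=B(x,1)$ with $x\in\overline P$, and set
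\[
R^2=\|g\|^2_{\partial P\cap Q\cap B}+\|F\|^2_{P\cap B}+\|\nabla v\|^2_{P\cap B}.
\]
Let $\zeta\in C_0^\infty(\kappa B)$ be a standard cutoff function with $\zeta=1$ on $\frac\kappa2B$, and let $\tilde v=v-\bar v$ with $\bar v$ from Lemma~\ref{lem:poincare}. Then $y=\zeta\tilde v\in V_P$ has the data
\[
\tilde F=\zeta F-2\nabla\zeta\cdot\nabla v-\tilde v\Delta\zeta,\qquad \tilde g=\zeta g+\tilde v\,\nabla\zeta\cdot\nu_P .
\]
By Lemma~\ref{lem:poincare} and \eqref{eq:trace}, the $L^2$ norms of $y$, $\nabla y$, $\tilde F$, and $\tilde g$ are at most $CR$.

We show by translations, in the spirit of Savar\'e \cite{Savare}, that the trace of $y$ is in $H^1$. In the coordinates of (R2), let $E=\{x_d>\phi^-\}$. Since $y$ vanishes on the upper part of $\partial P$, its extension by zero is in $H^1(E)$. For $0<s<\kappa$, the function $y_s=y(\cdot+se_d)\in H^1(E)$ is supported in $2\kappa B\cap\{x_d\le\phi^+-s\}$ and so defines an element of $V_P$. Let $I_s$ be the integral of $|\nabla y|^2$ over $\{\phi^-<x_d<\phi^-+s\}$. Testing with $y-y_s$ gives
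\[
\tfrac12I_s=\tfrac12\big(\|\nabla y\|_E^2-\|\nabla y_s\|_E^2\big)\le\int_P\nabla y\cdot\nabla(y-y_s)\le CR\big(\|y-y_s\|_E+\|y-y_s\|_{\partial E}\big).
\]
Integration along vertical segments shows $\|y-y_s\|_E\le CsR$ and $\|y-y_s\|^2_{\partial E}\le CsI_s$. Hence $I_s\le CsR^2$. By Fubini's theorem, $\|y_s\|_{H^1(\partial E)}\le CR$ along a sequence $s\to0$.

Let $\Omega=\Omega_1(P,x)$. The trace of $y_s$ on $\partial\Omega$ is compactly supported in $\theta B\cap\{\phi^-=x_d<\phi^+\}$, which is relatively open in both $\partial\Omega$ and $\partial E$. Therefore $\|y_s\|_{H^1(\partial\Omega)}\le CR$ along this sequence, and in the limit $\|y\|_{H^1(\partial\Omega)}\le CR$.

Cutting off the Newtonian potential of $\tilde F$ gives $p$ with $-\Delta p=\tilde F$ in $\Omega$ and $\|p\|_{H^2(\R^d)}\le CR$. Then $h=y-p$ is harmonic in $\Omega$ with $\|h\|_{H^1(\partial\Omega)}\le CR$. Now \eqref{eq:classical} bounds the integral of $|\nabla v|^2d\mu$ over $P\cap\frac\kappa2B$ by $C\lambda R^2$. We cover $\overline P$ by such balls $\frac\kappa2B$, with bounded overlap of the balls $B$, and sum.

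(b) In each ball $\frac\kappa2B$ we have $\nabla v=\nabla p+\nabla h$. On $\partial P$, we define $\nabla v$ as the trace of $\nabla p$ plus the nontangential limit of $\nabla h$. Let $\varphi$ be smooth and supported in a small ball inside $\frac\kappa2B$, near which $G$ is a Lipschitz epigraph in some direction $e$. We apply the divergence theorem to $\varphi\nabla h(\cdot+se)$ on $G$.

As $s\downarrow0$, the functions $\nabla h(\cdot+se)$ are bounded in $L^2(\partial G\cap\operatorname{supp}\varphi)$ by \eqref{eq:classical}. They also converge a.e., because for $\xi\in\partial G$ the distance of $\xi+se$ from $\partial G$, and hence from $\partial P$, is at least a multiple of $s$. So they converge weakly, and
\[
\int_G\nabla v\cdot\nabla\varphi=\int_GF\varphi+\int_{\partial G}(\nabla v\cdot\nu_G)\,\varphi .
\]
The case $G=P$ shows $g=\nabla v\cdot\nu_P$ on $\partial P\cap Q$. Since $\nu_G=\nu_P$ a.e.\ on $\partial G\cap\partial P$, the assertion follows by a partition of unity and density.
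\end{proof}

\subsection{Adding one level}
We set
\[
X_k=\|\nabla u_{k-1}\|_{\Gamma_k},\qquad k\ge1 .
\]
For hyper-cuboids, the identity \eqref{eq:residual} below appears in the proof of \cite[Theorem~4.2]{HKP}.

\begin{lem}\label{lem:step}
Let each non-invariant cell be $t$-regular for some $t>0$. Then, for $k>K\ge0$,
\begin{equation}\label{eq:residual}
\ell(\varphi)-a(u_K,\varphi)=\sum_{i=K+1}^k\int_{\Gamma_i}\partial_\nu u_K\jump\varphi\qquad\forall\varphi\in\cH_k .
\end{equation}
The increment $z_k$ has data $(0,g_G)$ in each $G\in\cG^{(k)}$, and
\begin{equation}\label{eq:step}
w_k\|z_k\|^2+\sum_{G\in\cG^{(k)}}\|g_G\|^2_{\partial G\cap Q}\le CX_k^2 .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:levelK}, $u_K$ has data $(f,g)$ in each cell of $\cG^{(K)}$, with $g=\mp w_iA\jump{u_K}$ on the $\pm$ side of $\Gamma_i$, $i\le K$. We apply Lemma~\ref{lem:cell}(b) in the non-invariant cells and sum over all $G\in\cG^{(k)}$. The boundary terms on $\Gamma^{(K)}$ cancel the jump terms of $a(u_K,\varphi)$, which leaves \eqref{eq:residual}.

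In particular, $a(z_k,\varphi)=\int_{\Gamma_k}\partial_\nu u_{k-1}\jump\varphi$ for $\varphi\in\cH_k$. The choice $\varphi=z_k$ gives $\fa w_k\|z_k\|^2\le X_k^2$. The choice $\varphi\in V_G$ gives data $(0,g_G)$ with $|g_G|\le w_iA|\jump{z_k}|+1_{\Gamma_k}|\nabla u_{k-1}|$ on $\Gamma_i$. By \eqref{eq:monotone}, the sum in \eqref{eq:step} is therefore at most $C(w_k\|z_k\|^2+X_k^2)$.
\end{proof}

\subsection{An estimate that is uniform in the number of levels}
Let the network be regular. For $k\ge1$, let $j(k)$ be the largest $j\in\{0,\dots,k-1\}$ with $w_j\delta_k\le1$. Let $U_k$ be the union of the sets $P\cap B(x,\delta_k)$, where $x\in\Gamma_k$ and $P$ is the cell of $\cG^{(j(k))}$ containing $x$. We introduce the seminorm
\[
|v|_k^2=\delta_k^{-1}\|\nabla v\|_{U_k}^2+\sum_{i<k}w_i\min\{w_i,\delta_k^{-1}\}\|\jump v\|_{\Gamma_i}^2
\]
and note that
\begin{equation}\label{eq:crude}
|v|_k^2\le C\delta_k^{-1}\|v\|^2 .
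\end{equation}

\begin{lem}\label{lem:key}
For all $k\ge1$ we have $X_k^2\le C\big(|u_{k-1}|_k^2+\delta_k\|f\|_{U_k}^2\big)$.
\end{lem}
\begin{proof}
The idea is to cut off $u_{k-1}$ in a ball of radius $\delta_k$ and to rebuild the result by adding, one at a time, only the levels that are present in this ball.

\emph{Step 1: Localization.} We scale to $\delta_k=1$, which replaces $w_i$ by $w_i\delta_k$ and $f$ by $\delta_k^2f$. Write $v=u_{k-1}$ and $j_0=j(k)$. Fix $P\in\cG^{(j_0)}$ and $B=B(x,1)$ with $x\in\Gamma_k\cap P$, and set
\[
R^2=\|\nabla v\|_{P\cap B}^2+\|f\|^2_{P\cap B}+\sum_{i<k}w_i\min\{w_i,1\}\|\jump v\|^2_{\Gamma_i\cap B}.
\]
It suffices to show
\begin{equation}\label{eq:local}
\|\nabla v\|_{\Gamma_k\cap P\cap\frac\kappa2B}\le CR .
\end{equation}
Indeed, let $x$ run through a maximal $\frac\kappa2$-separated subset of $\Gamma_k\cap P$ for each $P$. By Lemma~\ref{lem:count}, the resulting balls $B$ have bounded overlap, and we can sum the squares of \eqref{eq:local}.

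Let $j_1<\dots<j_n$ be the levels $i<k$ for which $\Gamma_i$ meets $P\cap B$. They exceed $j_0$, so $w_{j_m}>1$ for $m\ge1$. By Lemma~\ref{lem:count}, $n\le C$. Define
\[
\Sigma_m=P\cap\Gamma^{(j_m)}\setminus\Gamma^{(j_{m-1})}\quad(m\ge1),\qquad W_m=\{\varphi\in\cH_{j_m}\mid\varphi=0\text{ outside }P\}\quad(m\ge0).
\]
Then $\Sigma_m\cap B=\Gamma_{j_m}\cap P\cap B$. We equip $W_n$ with the scalar product
\[
b(\varphi,\varphi')=\int_P(\nabla\varphi\cdot\nabla\varphi'+\varphi\varphi')+\sum_{m=1}^nw_{j_m}\int_{\Sigma_m}A\jump\varphi\jump{\varphi'}
\]
and the norm $\|\cdot\|_b$. By \eqref{eq:trace}, this norm controls the $L^2$ norms of all one-sided traces on $\partial P$ and on the $\Sigma_m$.

Let $\zeta$ be as in the proof of Lemma~\ref{lem:cell}, let $\tilde v=v-\bar v$ with $\bar v$ from Lemma~\ref{lem:poincare}, and let $y=1_P\zeta\tilde v\in W_n$. As $w_{j_m}>1$, we have $\|\tilde v\|_{P\cap\kappa B}\le CR$. By \eqref{eq:trace}, the traces of $\tilde v\nabla\zeta$ from all cells of $\cG^{(k-1)}$ in $P$ have total $L^2$ norm at most $CR$. Testing the equation for $v$ with $\zeta\varphi$ and integrating $\tilde v\nabla\zeta\cdot\nabla\varphi$ by parts in these cells, we obtain
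\begin{equation}\label{eq:y}
b(y,\varphi)=\sum_{m=0}^n\ell_m(\varphi)\qquad\forall\varphi\in W_n,
\end{equation}
where
\[
\ell_0(\varphi)=\int_PF\varphi+\int_{\partial P\cap Q}g_0\varphi,\qquad
\ell_m(\varphi)=-\int_{\Sigma_m}\partial_\nu\zeta\,\jump{\tilde v\varphi}\quad(m\ge1).
\]
Here $F=\zeta f-2\nabla\zeta\cdot\nabla v-\tilde v\Delta\zeta+y$, and $g_0=\pm\zeta w_iA\jump v+\tilde v\nabla\zeta\cdot\nu_P$ on $\partial P\cap\Gamma_i$, $i\le j_0$. Since $w_i\le1$ for these $i$, both $F$ and $g_0$ have $L^2$ norm at most $CR$. From $\jump{\tilde v\varphi}=\jump v\varphi^++\tilde v^-\jump\varphi$ and $\|\jump v\|_{\Sigma_m\cap B}\le w_{j_m}^{-1/2}R$ we get
\begin{equation}\label{eq:lm}
|\ell_m(\varphi)|\le Cw_{j_m}^{-1/2}R\,\|\varphi\|_b,\qquad m\ge1 .
\end{equation}

\emph{Step 2: Induction over the levels present in $B$.} For $0\le m\le n$, let $y_m\in W_m$ solve $b(y_m,\varphi)=\sum_{l\le m}\ell_l(\varphi)$ for all $\varphi\in W_m$. By \eqref{eq:y}, $y_n=y$. We claim that
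\begin{equation}\label{eq:ind1}
\|y_m\|_b+\sum_{l=1}^mw_{j_l}\|\jump{y_m}\|_{\Sigma_l}\le CR
\end{equation}
and
\begin{equation}\label{eq:ind2}
\|\nabla y_m\|_{P\cap\Gamma^{(k)}\setminus\Gamma^{(j_m)}}\le CR .
\end{equation}
The constants may grow by a fixed factor in each step, which is harmless because $n\le C$.

First, \eqref{eq:ind1} implies \eqref{eq:ind2}. Indeed, in each cell $G\subset P$ of $\cG^{(j_m)}$, the function $y_m$ has data $(F-y_m,g)$ with $g=g_0$ on $\partial P$ and $|g|\le w_{j_l}A|\jump{y_m}|+|\tilde v\nabla\zeta|$ on $\Sigma_l$, $l\le m$. Their total $L^2$ norm is at most $CR$. We apply Lemma~\ref{lem:cell}(a) in those cells that meet $\Gamma^{(k)}$, with $t=1$ and $\mu$ the surface measure on $\Gamma^{(k)}\cap G$. Lemma~\ref{lem:count} gives $\lambda\le C$, and \eqref{eq:ind2} follows.

For $m=0$, \eqref{eq:ind1} follows from the bounds on $F$ and $g_0$. Assume the claim for $m-1$. Lemma~\ref{lem:cell}(b) gives, exactly as in the proof of \eqref{eq:residual},
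\[
b(y_m-y_{m-1},\varphi)=\ell_m(\varphi)+\int_{\Sigma_m}\partial_\nu y_{m-1}\jump\varphi\qquad\forall\varphi\in W_m .
\]
By \eqref{eq:lm} and \eqref{eq:ind2} for $m-1$, this yields $\|y_m-y_{m-1}\|_b\le Cw_{j_m}^{-1/2}R\le CR$. Consequently, for $l\le m$,
\[
w_{j_l}\|\jump{y_m-y_{m-1}}\|_{\Sigma_l}\le C(w_{j_l}/w_{j_m})^{1/2}R\le CR .
\]
This proves \eqref{eq:ind1} for $m$. Finally, \eqref{eq:ind2} for $m=n$ contains \eqref{eq:local}.
\end{proof}

\section{Sharp error estimates}\label{sec:error}

From now on, constants may also depend on $Q$, on $\delta_0$, and on the parameters and sums in the hypotheses of the respective theorem. Recall that $\eta_k=(w_k\delta_k)^{-1}$ and that $e_K$ is defined in \eqref{eq:eK}.

\subsection{General regular networks}

\begin{thm}\label{thm:general}
Let the network be regular and $\sum_k\eta_k<\infty$. Then \eqref{eq:poincare} holds, and
\[
e_K\le C\sum_{k>K}\eta_k\qquad\forall K\ge0 .
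\]
\end{thm}
\begin{proof}
Combining \eqref{eq:step}, Lemma~\ref{lem:key}, and \eqref{eq:crude}, we find
\[
\|u_k\|^2-\|u_{k-1}\|^2=\|z_k\|^2\le C\eta_k\big(\|u_{k-1}\|^2+\|f\|_Q^2\big).
\]
As $\|u_0\|\le C\|f\|_Q$ and $\prod_k(1+C\eta_k)<\infty$, we get $\|u_k\|\le C\|f\|_Q$ and $\|z_k\|^2\le C\eta_k\|f\|_Q^2$ for all $k$. Given $v\in\cH_K$, the choice $f=v$ yields $\|v\|_Q^2=a(u_K,v)\le C\|v\|_Q\|v\|$, which is \eqref{eq:poincare}. The error estimate follows from \eqref{eq:pythagoras}.
\end{proof}

\begin{rem}
By Example~\ref{ex:cuboids}, Theorem~\ref{thm:general} gives \eqref{eq:HKP} if $C_k$ is non-decreasing or $C_k\asymp d_k^{-1}$. In the setting of \eqref{eq:HKP}, almost every line meets $\Gamma_k$ at most $C/d_k$ times, and the bound is finite only if $C_k\ge c/d_k$. So our assumption \eqref{eq:monotone} excludes only non-monotone sequences $C_k$ that overestimate the number of crossings by an unbounded factor.
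\end{rem}

\begin{rem}
In \cite[Remark~4.4]{HKP} it is asked whether $(1+\fc)^k$ can be replaced by another increasing sequence $\omega_k$. If $C_k\asymp\delta_k^{-1}$, Theorem~\ref{thm:general} shows that $\sum_k1/\omega_k<\infty$ suffices, with $e_K\le C\sum_{k>K}1/\omega_k$.

In general, summability of $\eta_k$ is also necessary. Let $\cG^{(k)}$ consist of all dyadic cubes of edge length $2^{-k}=2\delta_k$ in $Q=(0,1)^d$. Let $0\ne\psi\in C_0^\infty(Q)$, and let $\psi_k$ be its cellwise mean, which lies in $\cH_k$ for large $k$. The jumps of $\psi_k$ are $O(2^{-k})$ and $|\Gamma^{(k)}|\le C2^k$. Hence
\[
|a(\psi_k,\psi_l)|\le C2^{-l}w_k\le C2^{-(l-k)/2}(\eta_k\eta_l)^{-1/2},\qquad k\le l .
\]
With $S=\sum_{k=k_0}^{k_1}\eta_k$, the function $v=S^{-1}\sum_{k=k_0}^{k_1}\eta_k\psi_k$ satisfies $\|v\|^2\le C/S$ and $\|v-\psi\|_Q\le C2^{-k_0}$. Thus \eqref{eq:poincare} fails if $\sum_k\eta_k=\infty$.
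\end{rem}

\subsection{The exact order for fractal networks}
The next definition is a local version of the grain size law mentioned in the introduction.

\begin{defn}
Let $D\in(d-1,d]$ and $\alpha=D-d+1$. A regular network has \emph{dimension at most $D$} if there is $M>0$ such that, for all $k$ and all balls $B$ of radius $r\ge\delta_k$, the set $\Gamma^{(k)}\cap B$ can be covered by at most $M(r/\delta_k)^D$ balls of radius $\delta_k$. It has \emph{dimension $D$} if in addition $|\Gamma_k|\ge M^{-1}\delta_k^{-\alpha}$ for all $k$.
\end{defn}

The covering property and Lemma~\ref{lem:count} give $|\Gamma_k|\le C\delta_k^{-\alpha}$ and
\begin{equation}\label{eq:volume}
\delta_k^{-1}\vol\big(U_k\cap B(x,r)\big)\le C(r/\delta_k)^\alpha r^{d-1}\qquad\forall x\in\R^d,\ r>0 .
\end{equation}
For $r\le\delta_k$, this inequality is immediate from $\alpha\le1$. We now estimate the influence of level $i$ on level $k$ in terms of the normalized fluxes $Y_k=\delta_k^{\alpha/2}X_k$.

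\begin{lem}\label{lem:influence}
Let the network have dimension at most $D$ and let $\sup_k\eta_k<\infty$. Then
\[
\delta_k^{\alpha/2}|u_0|_k\le C\|f\|_Q,\qquad \delta_k^{\alpha/2}|z_i|_k\le C\eta_i^{\alpha/2}Y_i\qquad(1\le i\le k).
\]
\end{lem}
\begin{proof}
Let $d\mu=\delta_k^{-1}1_{U_k}dx$. By \eqref{eq:volume}, Lemma~\ref{lem:cell}(a) applies to $\mu$ with $\lambda=C(t/\delta_k)^\alpha$. The choice $P=Q$, $t=\delta_0$ gives the first inequality. The second one is equivalent to
\begin{equation}\label{eq:influence}
|z_i|_k^2\le C(w_i\delta_k)^{-\alpha}X_i^2 .
\end{equation}
If $j(k)<i\le k$, then $w_i\delta_k\ge c$. By \eqref{eq:crude} and \eqref{eq:step}, $|z_i|_k^2\le C(w_i\delta_k)^{-1}X_i^2$, which implies \eqref{eq:influence}.

If $i\le j(k)$, then $w_i\delta_k\le1$. As $z_i$ jumps only across $\Gamma^{(i)}$, the jump terms in $|z_i|_k^2$ are at most $Cw_i\|z_i\|^2\le CX_i^2$, which suffices. The set $U_k$ is covered by the non-invariant cells of $\cG^{(i)}$. In these cells we use Lemma~\ref{lem:cell}(a) with $t=\min\{w_i^{-1},\delta_i\}\ge cw_i^{-1}$. Together with \eqref{eq:step}, this gives
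\[
\int|\nabla z_i|^2\,d\mu\le C(w_i\delta_k)^{-\alpha}\big(X_i^2+w_i\|z_i\|^2\big)\le C(w_i\delta_k)^{-\alpha}X_i^2 .\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let the network be regular of dimension at most $D\in(d-1,d]$, let $\alpha=D-d+1$, and assume $\sum_k\eta_k^{\alpha/2}<\infty$. Then
\begin{equation}\label{eq:upper}
e_K\le C\sum_{k>K}\eta_k\,\delta_k^{d-D}\qquad\forall K\ge0 .
\end{equation}
If the network has dimension $D$, then there is $c_0>0$, independent of $K$, such that
\begin{equation}\label{eq:twosided}
c_0\rho_K\le e_K\le C\rho_K,\qquad\text{where}\quad\rho_K=\sum_{k>K}\frac{|\Gamma_k|}{w_k}.
\end{equation}
In this case, the functions $f$ with $\|u-u_K\|^2=o(\rho_K)$ form a proper closed subspace of $L^2(Q)$.
\end{thm}
\begin{proof}
\emph{Step 1: Upper bound.} The $\eta_k$ are summable, so \eqref{eq:poincare} holds by Theorem~\ref{thm:general}. We insert $u_{k-1}=u_0+\sum_{i<k}z_i$ into Lemma~\ref{lem:key}. Lemma~\ref{lem:influence} then gives
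\begin{equation}\label{eq:gronwall}
Y_k\le C\beta_k+C\sum_{i<k}\eta_i^{\alpha/2}Y_i,\qquad \beta_k^2=\delta_k^\alpha\big(|u_0|_k^2+\delta_k\|f\|_{U_k}^2\big),
\end{equation}
and $\beta_k\le C\|f\|_Q$. By the discrete Gronwall inequality, $Y_k\le C\|f\|_Q$ for all $k$. Now \eqref{eq:step} yields $\|z_k\|^2\le Cw_k^{-1}\delta_k^{-\alpha}\|f\|_Q^2$, and \eqref{eq:upper} follows from \eqref{eq:pythagoras}.

From now on, let the network have dimension $D$. Then $|\Gamma_k|\asymp\delta_k^{-\alpha}$, so we have also proved the upper bound in \eqref{eq:twosided}.

\emph{Step 2: Choice of $2d$ right-hand sides.} We will fix $\tau\in(0,1)$ first and $J\in\N$ afterwards. The constants $c$ and $C$ depend on neither. Let $t=\tau\delta_J$ and $Z=\Gamma^{(J)}\cup\partial Q$. Choose $\chi\in C_0^\infty(Q\setminus Z)$ with $|\nabla^l\chi|\le Ct^{-l}$ for $l\le2$ and $\chi=1$ at all points of $Q$ with distance at least $t$ from $Z$. Let $\Psi$ consist of the functions
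\[
t\chi\sin(x_i/t),\qquad t\chi\cos(x_i/t),\qquad i=1,\dots,d .
\]
For $\psi\in\Psi$ we take $f=-\Delta\psi$ and mark the corresponding solutions by a superscript $\psi$. As $\psi$ vanishes near $Z$, we have $u_0^\psi=\dots=u_J^\psi=\psi$ and $Y_1=\dots=Y_J=0$. For $k>J$, the bounds $|\nabla\psi|\le C$, $|f|\le C/t$, and \eqref{eq:volume} give $\beta_k\le C(1+\delta_k/t)\le C/\tau$. So \eqref{eq:gronwall} yields $Y_k\le C/\tau$ for all $k$, and Lemma~\ref{lem:influence} shows
\begin{equation}\label{eq:close}
\delta_k^{\alpha/2}|u_k^\psi-\psi|_k\le\frac C\tau\sum_{i>J}\eta_i^{\alpha/2}\qquad\forall k>J .
\end{equation}

\emph{Step 3: Choice of test balls.} Let $k>J$ be so large that $\delta_k\le t$. A maximal $2\delta_k$-separated subset of $\Gamma_k$ has at least $c|\Gamma_k|\delta_k^{1-d}\ge c\delta_k^{-D}$ points by Lemma~\ref{lem:count}.

The set $Z$ is covered by $C\delta_J^{-D}$ balls of radius $\delta_J$, and in each of them it lies on at most $C$ Lipschitz graphs. So it is covered by $C\tau^{1-d}\delta_J^{-D}$ balls of radius $t$. A ball of radius $3t$ contains at most $C(t/\delta_k)^D$ of our points. Hence at most $C\tau^\alpha\delta_k^{-D}$ of them lie within distance $2t$ of $Z$. We fix $\tau$ so small that at least $c\delta_k^{-D}$ points $x$ remain. For these, the balls $B(x,\delta_k)$ are disjoint and contained in $\{\chi=1\}$.

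Fix such a point $x$, and let $P\in\cG^{(k-1)}$ contain it. By Lemma~\ref{lem:count}, $x\in\partial G\cap\partial G'$ for two different cells $G,G'\subset P$ of $\cG^{(k)}$. Each of them contains a ball of radius $\theta^2\delta_k$ inside $P\cap B(x,\theta\delta_k)\subset\Omega_{\delta_k}(P,x)$. The latter set is star-shaped with respect to a larger ball, so we can slide the first small ball to the second one within it. On the way, the center crosses $\partial G$. This gives a ball
\[
B'=B(\xi,\theta^2\delta_k)\subset P\cap B(x,\delta_k)\subset U_k\qquad\text{with }\xi\in\partial G .
\]

\emph{Step 4: Lower bound.} Let $\zeta\in C_0^\infty(B')$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $\frac12B'$, and $|\nabla\zeta|\le C/\delta_k$. By (R1), the vector $\mathbf n=\int_{\partial G}\zeta\nu_G$ has length at least $c\delta_k^{d-1}$. We have $\sum_{\psi\in\Psi}|\nabla\psi(\xi)\cdot\mathbf n|^2=|\mathbf n|^2$, and $|\nabla\psi-\nabla\psi(\xi)|\le C\delta_k/t$ on $B'$. For all sufficiently large $k$, therefore,
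\begin{equation}\label{eq:fluxlower}
\sum_{\psi\in\Psi}\Big|\int_{\partial G}\zeta\,\nabla\psi\cdot\nu_G\Big|^2\ge c\delta_k^{2d-2}.
\end{equation}
The function $\varphi=1_G\zeta\in\cH_k$ jumps only across $\Gamma_k$, where $\jump{u_k^\psi}=\jump{z_k^\psi}$. Testing the level-$k$ problem with $\varphi$ gives
\[
\int_{\partial G}\zeta\,\nabla\psi\cdot\nu_G=-\int_G\nabla(u_k^\psi-\psi)\cdot\nabla\zeta-w_k\int_{\Gamma_k}A\jump{z_k^\psi}\jump\varphi .
\]
By \eqref{eq:fluxlower} and the Cauchy--Schwarz inequality,
\[
c\delta_k^{d-1}\le\sum_{\psi\in\Psi}\Big(\delta_k^{-1}\|\nabla(u_k^\psi-\psi)\|_{B'}^2+w_k^2\|\jump{z_k^\psi}\|^2_{\Gamma_k\cap B'}\Big).
\]
Summation over the disjoint balls $B'$ yields
\[
c\delta_k^{-\alpha}\le\sum_{\psi\in\Psi}\big(|u_k^\psi-\psi|_k^2+w_k\|z_k^\psi\|^2\big).
\]
By \eqref{eq:close}, we can fix $J$ so large that the first terms contribute at most half of the left-hand side. Then $\sum_\psi\|z_k^\psi\|^2\ge c|\Gamma_k|/w_k$ for all large $k$, and thus
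\begin{equation}\label{eq:lowerfinal}
\sum_{\psi\in\Psi}\|u^\psi-u^\psi_K\|^2\ge c\rho_K
\end{equation}
for all large $K$. The finite set $\Psi$ is independent of $K$, and $e_K$ is non-increasing. So the lower bound in \eqref{eq:twosided} holds for all $K$ with a suitable $c_0$.

Finally, the subspace in the last assertion is closed by the upper bound in \eqref{eq:twosided}, and it is proper by \eqref{eq:lowerfinal}.
\end{proof}

\begin{example}[Cantor network]
In \cite[Example~2.1]{HKP}, the unit cube in $\R^3$ is cut by its three mid-planes, and the construction is repeated in six of the eight subcubes. Thus $\Gamma_k$ consists of the mid-planes of $6^{k-1}$ cubes of edge length $2^{1-k}$, and
\[
|\Gamma_k|=3\,(3/2)^{k-1},\qquad\delta_k=2^{-k-1},\qquad w_k=2^{k-1}(1+\fc)^k,\qquad\eta_k=4(1+\fc)^{-k}.
\]
The network has dimension $D=\ln6/\ln2$. To see this, let $B$ have radius $r\ge\delta_k$. For $i\le k$ with $2^{-i}\le r$, the ball meets at most $C(2^ir)^D$ of the cubes cut on level $i$. So $\Gamma_i\cap B$ is covered by $C(2^ir)^D4^{k-i}=C(2^kr)^D(2/3)^{k-i}$ balls of radius $\delta_k$, and we sum over $i$. Within $B$, the remaining levels lie on at most $C$ planes. Theorem~\ref{thm:main} now gives
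\[
e_K\asymp\Big(\frac{3}{4(1+\fc)}\Big)^K\qquad\text{for every }\fc>0 .
\]
In \cite[Remark~4.3]{HKP}, the bound $\|u-u_K\|\le C(1+\fc)^{-K}\|f\|_Q$ is stated for the unsquared norm, whereas \eqref{eq:HKP} yields the exponent $-K/2$. We see that this stronger bound holds if and only if $\fc\le1/3$.
\end{example}

\subsection{Self-similar networks without summability}
The highly localized network of \cite[Section~2.1]{KPY} has $C_k\asymp2^k$ and $d_k\asymp4^{-k}$. The bound \eqref{eq:HKP} is then infinite, and Theorem~\ref{thm:general} applies only for $\fc>1$. The next theorem covers this network for all $\fc>0$. Its hypothesis on lines is the self-similarity condition of \cite{KPY}, and its proof is a variant of Widman's hole-filling argument \cite{Widman}.

\begin{thm}\label{thm:selfsim}
Let the interfaces be piecewise affine, and let $w_k$ be given by \eqref{eq:HKPweights} with non-decreasing $C_k$. Assume that there is $M\ge1$ such that each non-invariant cell $G\in\cG^{(K)}$, $K\ge1$, is $(M^{-1}\diam G)$-regular, and almost every line meets $\Gamma_k\cap G$ at most $MC_k/C_K$ times for $k>K$. Then $e_K\le C\vartheta^K$ with some $\vartheta<1$.
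\end{thm}
\begin{proof}
Let $q=1+\fc$. Let $G\in\cG^{(K)}$ be non-invariant, let $t=M^{-1}\diam G$, and let $(f,g)$ be the data of $u_K$ in $G$. Cover $\overline G$ by at most $C$ balls $\frac\kappa2B$ with $B$ as in Lemma~\ref{lem:poincare}. If two of them intersect in $G$, the corresponding balls $\kappa B$ share a subset of $G$ of volume at least $ct^d$. As $G$ is connected, chaining Lemma~\ref{lem:poincare} gives a constant $\bar u$ with $u_K-\bar u\in V_G$ and $\|u_K-\bar u\|_G\le Ct\|\nabla u_K\|_G$. Testing with $u_K-\bar u$ and using \eqref{eq:trace}, we get
\[
t^{-1}\|\nabla u_K\|_G^2\le C\big(\|g\|^2_{\partial G\cap Q}+t\|f\|_G^2\big).
\]
By Crofton's formula, $|\Gamma_k\cap G\cap B(x,r)|\le C(C_k/C_K)r^{d-1}$. So \eqref{eq:residual} and Lemma~\ref{lem:cell}(a) give
\[
\|u-u_K\|^2\le C\sum_{k>K}w_k^{-1}\|\nabla u_K\|_{\Gamma_k}^2\le\frac C{w_K}\Big(\|f\|_Q^2+\sum_{i\le K}w_i^2\|\jump{u_K}\|_{\Gamma_i}^2\Big).
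\]
We have $w_i/w_K\le q^{i-K}$ and $\fa w_i\|\jump{u_K}\|^2_{\Gamma_i}\le\|u_K-u_{i-1}\|^2=\sum_{l=i}^K\|z_l\|^2$. Hence
\[
\|u-u_K\|^2\le C_*H_K,\qquad H_K=q^{-K}\|f\|_Q^2+\sum_{l\le K}q^{l-K}\|z_l\|^2,
\]
with $C_*$ independent of $K$ and $f$. By \eqref{eq:pythagoras}, the quantity $T_K=\|u-u_K\|^2+H_K$ satisfies
\[
T_{K+1}=T_K-(1-q^{-1})H_K\le\vartheta T_K,\qquad\vartheta=1-\frac{1-q^{-1}}{1+C_*}.
\]
Since $T_1\le C\|f\|_Q^2$ by \eqref{eq:poincare}, the assertion follows.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section, $A\equiv1$.

\subsection{The threshold for the exact order}
If $w_k$ and $\delta_k$ are geometric sequences, the summability condition in Theorem~\ref{thm:main} just says that $\eta_k\to0$. The formula \eqref{eq:twosided} does not extend to the endpoint where $\eta_k$ is constant.

\begin{example}\label{ex:threshold}
In $Q=(0,1)^d$, fix $n$ open cubes of edge length $\lambda$ whose closures are disjoint subsets of $Q$, with $n>\lambda^{1-d}$. Repeat this pattern inside each cube. Let $\Gamma_k$ be the union of the boundaries of the $n^k$ cubes of generation $k$. This network is regular with $\delta_k=c\lambda^k$ and has dimension $D=\ln n/\ln(1/\lambda)\in(d-1,d)$. Let $w_k=\eps\lambda^{-k}$, so that $\rho_K\asymp\lambda^{(d-D)K}$. We show that $e_K=O(\lambda^{2K})=o(\rho_K)$ for small $\eps>0$. Constants that depend on $\eps$ are denoted by $C_\eps$.

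Let $v\in\cH_K$, and let $T$ be a cube of generation $k$. Let $T^\circ$ be $T$ without the closed cubes of the next generation, $v_T$ the mean of $v$ over $T^\circ$, and $\cE(T)$ the part of $\|v\|^2$ located in the open cube $T$. By scaling,
\[
\|v-v_T\|_{T^\circ}^2+\lambda^k\|v-v_T\|^2_{\partial T^\circ}\le C\lambda^{2k}\cE(T).
\]
Comparing the two traces on the boundary of a cube $T'\subset T$ of the next generation gives $\lambda^{kd}|v_T-v_{T'}|^2\le C_\eps\lambda^{2k}\cE(T)$. Telescoping over the generations $l\ge k$, we obtain
\[
\|v-v_T\|_T\le C_\eps\sum_{l\ge k}\lambda^l\cE(T)^{1/2}\le C_\eps\lambda^k\cE(T)^{1/2}.
\]
For $T=Q$, this and the boundary condition prove \eqref{eq:poincare}.

Now let $v=u_K$, and let $\cE_k$ be the sum of $\cE(T)$ over generation $k$. For $1\le k\le K$, we test \eqref{eq:levelK} with $1_T(v-v_T)$ and sum over $T$. This gives
\[
\cE_k\le C_\eps\lambda^{2k}\|f\|_Q^2+C\lambda^kw_k^2\|\jump v\|_{\Gamma_k}^2\le C_\eps\lambda^{2k}\|f\|_Q^2+C\eps\,\cE_{k-1}.
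\]
If $C\eps\le\lambda^2/2$, then $\cE_K\le C_\eps\lambda^{2K}\|f\|_Q^2$. Interior $H^2$ estimates in the cubes of generation $K$ give $X_{K+1}^2\le C_\eps\lambda^K\|f\|^2_Q$. By \eqref{eq:step}, $\|z_{K+1}\|^2\le C_\eps\lambda^{2K}\|f\|_Q^2$, and the claim follows from \eqref{eq:pythagoras}.
\end{example}

\subsection{Arbitrarily slow convergence}
We finally show that \eqref{eq:HKP} has no counterpart for arbitrary cells. In particular, the feature size $\delta_k$ in Theorem~\ref{thm:general} cannot be replaced by the diameter $d_k$. We use the Neumann sieve effect \cite{Murat}: a wall with sufficiently many gaps is almost invisible, even if their total area is tiny.

\begin{thm}\label{thm:norate}
Let $\fc>0$ and $0<\eps_K\to0$. There is a piecewise affine network in $Q=(-1,1)^3$ with simply connected Lipschitz cells and $d_k\to0$, together with weights \eqref{eq:HKPweights} with non-decreasing $C_k\ge d_k^{-1}$ and some $f\in L^2(Q)$, such that
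\[
\limsup_{K\to\infty}\eps_K^{-1}\|u-u_K\|=\infty .
\]
\end{thm}
\begin{proof}
Let $Q_n=8^{-n}Q$. We proceed in stages $n=0,1,\dots$. At the beginning of stage $n$, the levels up to some $J$ are defined and $Q_n\in\cG^{(J)}$; for $n=0$ we have $J=0$. We will choose $K=K_n>J$ and define the levels $k=J+1,\dots,K+1$ inside $Q_n$, with $C_k=4\cdot8^n$.

We use cylindrical coordinates $(r,\omega,x_3)$ and set $r_0=8^{-n}/2$. Fix $\psi\in C_0^\infty(Q_n)$ with $\psi=\ln r$ near $\{r=r_0,\ |x_3|\le r_0\}$, and take $f=f_n=-\Delta\psi$.

\emph{The interfaces.} Let $\gamma=1/w_{K+1}$ and let $N$ be large. On the circle $r=r_0$, consider the $N$ disjoint closed arcs on which $N\omega\in[\gamma,2\pi-\gamma]$ modulo $2\pi$. Their end points span a convex polygon. Let $\Pi$ be the open prism over this polygon with $|x_3|<r_0$. It has $N$ wide lateral faces over the chords of the arcs, and $N$ narrow ones of total area at most $\gamma$. To each wide face we attach a thin box from the outside.

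Let $\Gamma_{J+1}$ be the union of the boundaries of these boxes. Let $\Gamma_{J+2},\dots,\Gamma_K$ be different horizontal cross-sections of one open box, and let
\[
\Gamma_{K+1}=(\partial\Pi\setminus\Gamma_{J+1})\cup\partial Q_{n+1}.
\]
A line in the plane that meets a chord also meets its arc, so it meets at most two of the $N$ chords. By compactness, no line meets three boxes if they are thin enough. Hence almost every line meets each new interface at most four times. All cells are simply connected Lipschitz domains. Moreover, $\diam Q_{n+1}\le d_k\le\diam Q_n$, so that $C_kd_k\ge1$ and $d_k\to0$.

\emph{The closed wall is visible.} The function $v=1_\Pi(r_0^2-x_3^2)\in\cH_{K+1}$ satisfies
\[
\|v\|^2\le C(1+w_{J+1}+\gamma w_{K+1})=C(2+w_{J+1}).
\]
For large $N$, the flux of $\nabla\psi$ through each horizontal section of the lateral boundary of $\Pi$ is $2\pi$. Thus
\[
a(u_{K+1}-\psi,v)=-\int_{\partial\Pi}v\,\nabla\psi\cdot\nu_\Pi=-\tfrac{8\pi}3r_0^3 .
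\]
So $\|u_{K+1}-\psi\|\ge2c_n$, where $c_n>0$ is independent of $K$, $N$, and the thickness of the boxes. We now fix $K$ so large that $n\,\eps_K\|f_n\|_Q\le c_n$. This also fixes $\gamma$.

\emph{The sieve is invisible.} Let $p$ be smooth and $2\pi$-periodic with $p'=-1$ on $[\gamma/2,2\pi-\gamma/2]$. Let $\chi_1\in C_0^\infty(-1,1)$ equal one near $0$, and let $\chi_2\in C_0^\infty(-2r_0,2r_0)$ equal one near $[-r_0,r_0]$. Set
\[
\Phi=N^{-1}p(N\omega)\,\chi_1\big(N(r-r_0)\big)\chi_2(x_3),\qquad\sigma=\nabla\psi+\curl(0,0,\Phi).
\]
For large $N$, the field $\sigma$ is smooth with compact support in $Q_n$, and $-\operatorname{div}\sigma=f_n$. The curl is bounded uniformly in $N$ and supported in a set of volume $O(1/N)$. So $\|\sigma-\nabla\psi\|_Q\le c_n$ for large $N$.

On the wide faces we have $|r-r_0|=O(N^{-2})$. For large $N$, the curl therefore equals $-\nabla\ln r$ near these faces, and $\sigma=0$ there. We fix such an $N$ and then make the boxes so thin that $\sigma$ vanishes on them. Then $\sigma=0$ on $\Gamma^{(K)}$, and cellwise integration by parts gives
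\[
a(u_K-\psi,\varphi)=\int_Q(\sigma-\nabla\psi)\cdot\nabla\varphi\qquad\forall\varphi\in\cH_K .
\]
Hence $\|u_K-\psi\|\le c_n$.

\emph{Conclusion.} Later stages do not change $u_K$ and $u_{K+1}$, and the completed network satisfies \eqref{eq:poincare} by \cite[Theorem~3.6]{HKP}. For $f=f_n$ and $K=K_n$, \eqref{eq:pythagoras} gives
\[
\|u-u_K\|\ge\|u_{K+1}-u_K\|\ge c_n\ge n\,\eps_K\|f_n\|_Q .
\]
The bounded linear maps $f\mapsto\eps_{K_n}^{-1}(u-u_{K_n})$ from $L^2(Q)$ to $\cH$ thus have norms at least $n$. The uniform boundedness principle provides the desired $f$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Brown} R.~M. Brown. The mixed problem for Laplace's equation in a class of Lipschitz domains. \emph{Comm. Partial Differential Equations}, 19:1217--1233, 1994.
\bibitem{DM} P. Donato and S. Monsurr\`o. Homogenization of two heat conductors with an interfacial contact resistance. \emph{Anal. Appl.}, 2:247--273, 2004.
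\bibitem{FJK} S. Fukushima, Y.-G. Ji, and H. Kang. The transmission problem with imperfect interfaces of small resistance. arXiv:2604.25232, 2026.
\bibitem{HKP} M. Heida, R. Kornhuber, and J. Podlesny. Fractal homogenization of multiscale interface problems. \emph{Multiscale Model. Simul.}, 18:294--314, 2020. arXiv:1712.01172.
\bibitem{Hummel} H.-K. Hummel. Homogenization for heat transfer in polycrystals with interfacial resistances. \emph{Appl. Anal.}, 75:403--424, 2000.
\bibitem{JK} D.~S. Jerison and C.~E. Kenig. The Dirichlet problem in non-smooth domains. \emph{Ann. of Math.}, 113:367--382, 1981; The Neumann problem on Lipschitz domains. \emph{Bull. Amer. Math. Soc.}, 4:203--207, 1981.
\bibitem{KPY} R. Kornhuber, J. Podlesny, and H. Yserentant. Numerical homogenization of fractal interface problems. \emph{ESAIM Math. Model. Numer. Anal.}, 56:1451--1481, 2022. arXiv:2007.11479.
\bibitem{Mazya} V. Maz'ya. \emph{Sobolev Spaces}. Second edition, Springer, 2011.
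\bibitem{Murat} F. Murat. The Neumann sieve. In \emph{Nonlinear Variational Problems}, Res. Notes in Math. 127, pages 24--32. Pitman, 1985.
\bibitem{Savare} G. Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.}, 152:176--201, 1998.
\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{Turcotte} D.~L. Turcotte. \emph{Fractals and Chaos in Geology and Geophysics}. Second edition, Cambridge University Press, 1997.
\bibitem{Verchota} G. Verchota. Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains. \emph{J. Funct. Anal.}, 59:572--611, 1984.
\bibitem{Widman} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971.
\end{thebibliography}
\end{document}
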